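\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Homeo}{Homeo}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{Simultaneous Laminations from One Closed Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broudy showed that Calegari's laminations $\Lambda^\pm_u$ of an orbit space universal circle agree with the stable and unstable prelaminations of the flow, up to finitely many orbits of leaves. We give a simpler proof. Minimality of the universal circle and the dynamics of one closed orbit produce a leaf of $\Lambda^+_u$ that crosses an unstable leaf, and this leaf forces the rest. We need no analysis of the branching of the taut foliation, and no classification of the gaps of the monotone maps. We also show that a non-skew orbit space action preserves only finitely many laminations. This gives Broudy's finiteness theorem without reconstructing the flow.
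\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, oriented, irreducible three-manifold whose fundamental group $G$ contains no $\Z^2$. A universal circle for a taut foliation $\F$ of $M$ assembles the ideal circles of the leaves of $\tilde\F$ into one circle with a $G$-action \cite{CD03}. To a minimal universal circle Calegari \cite{Cal06} attaches two invariant laminations $\Lambda^\pm_u$.

A pseudo-Anosov flow $\psi$ also makes $G$ act on a circle, the boundary $\partial\Orb$ of its orbit space \cite{Fen12}. The endpoints of the faces of stable and unstable leaves form prelaminations $\partial\Orb^s$ and $\partial\Orb^u$. Landry, Minsky, and Taylor \cite{LMT} proved that $\partial\Orb$ is a universal circle for every foliation almost transverse to $\psi$, so the two pairs can be compared. Huang \cite{Hua} identified them for depth-one foliations transverse to flows without perfect fits. Broudy \cite{Bro26} treated the general case, and our purpose is to simplify that proof.

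We state the results for $\Lambda^+_u$. Reversing the flow gives the corresponding results for $\Lambda^-_u$ and the unstable foliation. Call a leaf in $\Orb$ \emph{regular} if it is neither singular nor branching, and let $R^s$ be the set of endpoint pairs of regular stable leaves. The other stable leaves fall into finite \emph{clusters} of nonseparated leaves, and we let $D^s$ be the set of pairs of ideal points of a common such cluster. It consists of finitely many $G$-orbits. Full definitions are in Section~\ref{sec:prelim}.

\begin{thm}\label{main}
Let $\F$ be almost transverse to a pseudo-Anosov flow $\psi$ on $M$. Assume that the universal circle $\partial\Orb$ is minimal, and that the shadow of some leaf of $\tilde\F$ has a stable slice in its frontier. Then
\[R^s\subseteq\Lambda^+_u\subseteq R^s\cup D^s.\]
\end{thm}

The three cases considered by Broudy follow.

\begin{thm}\label{cases}
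Keep the hypotheses of Theorem~\ref{main}.
\begin{enumerate}
\item If the stable leaf space is Hausdorff, then
\[\Lambda^+_u=\partial\Orb^s\cup\{\End(f): f\text{ a stable frontier slice of a shadow}\}.\]
Thus $\Lambda^+_u=\partial\Orb^s$ when these slices are faces.
\item If no stable face branches on both sides, then $\overline{\partial\Orb^s}\subseteq\Lambda^+_u$. If in addition the stable leaf space is not Hausdorff, then $\partial\Orb^s\subsetneq\Lambda^+_u$.
\item In every case, $\Lambda^+_u$ contains all but finitely many $G$-orbits of $\partial\Orb^s$.
\end{enumerate}
\end{thm}

These are Theorems 1.1, 1.2, 1.4 and Corollary 1.3 of \cite{Bro26}, read with two conventions on which the proofs there rely. First, \cite[Proposition 2.6]{Bro26} takes every frontier slice to be a face. We do not assume this, and (1) shows that it is necessary as well as sufficient for the equality. Second, for a face of a singular leaf, the side containing the other prongs counts as a branching side. We do not prove (2) without this second convention. Section~\ref{sec:sharp} explains both points.

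Our last theorem contains \cite[Theorem 1.5]{Bro26}.

\begin{thm}\label{finite}
If $\psi$ is a pseudo-Anosov flow on $M$ that is not skew Anosov, then $\partial\Orb$ has only finitely many $G$-invariant laminations.

Consequently, for every action $\rho\colon G\to\Homeo^+(S^1)$ arising from the orbit space of a pseudo-Anosov flow, one finite set of lamination pairs contains $(\Lambda^+_u,\Lambda^-_u)$ for all foliations and all minimal orbit space universal circles with action conjugate to $\rho$.
\end{thm}

Broudy first computes all the laminations $\Lambda^+(\lambda)$ from which $\Lambda^+_u$ is built. The computation compares the shadows of comparable, branching, and incomparable leaves. It uses semicontinuity of cores and the theorem of Landry, Minsky, and Taylor that gaps are spanned by finite frontier chains \cite[Theorem 1.2]{LMT}. (The variation of shadows with the leaf is studied further in \cite{LT26}.) We replace all of this by Lemma~\ref{key}, which applies the definition of minimality to the two ends of one periodic leaf. Theorem~\ref{finite} likewise removes the appeal to the reconstruction theorem of Barthelm\'e, Bonatti, and Mann \cite{BBM25}.

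One step is retained. Iterating a chord under the element fixing a non-corner point, and then using density of leaves, is the method of \cite[Lemmas 3.11 and 3.12]{Bro26}. The idea of detecting leaves at infinity through such elements comes from \cite{BFM25,BBM24}.

\subsection*{Outline}
Section~\ref{sec:prelim} lists the results we quote and describes clusters. Theorems~\ref{main} and~\ref{cases} are proved in Section~\ref{sec:main}, and Theorem~\ref{finite} in Section~\ref{sec:finite}. Section~\ref{sec:sharp} discusses sharpness and is not used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Universal Circles and Their Laminations}

Two pairs of points on a circle \emph{cross} if they consist of four distinct points that alternate. A \emph{lamination} is a closed set of unordered pairs of distinct points, no two of which cross. We write $\partial J$ for the pair of endpoints of an arc $J$.

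Let $\F$ be a co-oriented taut foliation, and let $L$ be the leaf space of $\tilde\F$. Each $\lambda\in L$ separates $\widetilde M$. Let $U_\lambda$ be the open side above $\lambda$, and let $L^+(\lambda)$ be the set of leaves in $U_\lambda$.

A universal circle $S^1_u$ comes with a $G$-equivariant family of monotone maps $\phi_\lambda\colon S^1_u\to\partial_\infty\lambda$. The \emph{core} of $\phi_\lambda$ is the set of points at which it is not locally constant. The universal circle is \emph{minimal} if any two distinct points have distinct images under some $\phi_\lambda$. Put
\[
K_\lambda=\overline{\bigcup_{\mu\in L^+(\lambda)}\core(\phi_\mu)},\qquad
\Lambda^+(\lambda)=\{\partial J: J\text{ a component of }S^1_u\setminus K_\lambda\},\qquad
\Lambda^+_u=\overline{\bigcup_{\lambda\in L}\Lambda^+(\lambda)}.
\]
Using the leaves below $\lambda$ gives $\Lambda^-_u$. For a minimal universal circle, $\Lambda^\pm_u$ are $G$-invariant laminations, possibly empty \cite[Theorem 5.2.3]{Cal06}.

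\subsection{Orbit Spaces of Pseudo-Anosov Flows}\label{sec:orbit}

Let $\psi$ be a pseudo-Anosov flow on $M$ that is not skew Anosov. Since $M$ is atoroidal, it is hyperbolic by geometrization, and $\psi$ is transitive \cite{Mos92} and not $\R$-covered. The orbit space $\Orb$ is a bifoliated plane \cite{FM01}, compactified to a disk by $\partial\Orb$ \cite{Fen12}. We write $s(x)$ and $u(x)$ for the stable and unstable leaves through $x$.

A \emph{slice} is a properly embedded line $f$ in a leaf, and $\End(f)$ is its pair of ideal points. It is a \emph{face} if one of its sides is disjoint from the leaf. Then $\partial\Orb^s=\{\End(f): f\text{ a stable face}\}$. We say that a pair crosses $f$ if it crosses $\End(f)$.

Two leaves of one foliation are \emph{nonseparated} if some sequence of leaves accumulates on both, and such leaves are called \emph{branching}. No third leaf can separate two nonseparated leaves. A side of a face $f\subseteq l$ is \emph{unbranched} if it contains no prong of $l$ and no leaf nonseparated from $l$. A face \emph{branches on both sides} if neither side is unbranched.

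We use the following standard facts; \cite{BM25} is a general reference.

\begin{enumerate}[label=(O\arabic*)]
\item\label{Oends} A stable leaf and an unstable leaf that meet share no ideal point. Only countably many leaves end at any given ideal point \cite[Lemma 3.20]{Fen12}.
\item\label{Odense} The $G$-orbit of every leaf is dense in $\Orb$ \cite{BM25}. The $G$-orbit of every point of $\partial\Orb$ is dense in $\partial\Orb$ \cite{BBM24,LMT}.
\item\label{Onc} Call $o\in\Orb$ a \emph{non-corner point} if it is periodic, nonsingular, and not the corner of a lozenge. Non-corner points are dense, and the leaves through them are regular. Let $g\in G$ fix such a point $o$ and its four half-leaves, and translate the corresponding orbit forwards. Then $g$ has exactly four fixed points on $\partial\Orb$. The ends of $s(o)$ attract and the ends of $u(o)$ repel \cite[\S\S2--3]{BFM25}.
\item\label{Obranch} There are finitely many $G$-orbits of singular or branching leaves. Two nonseparated leaves are fixed by a common nontrivial element, and nontrivial leaf stabilizers are infinite cyclic \cite{Fen98}, \cite[\S4]{Fen99}.
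\end{enumerate}

A \emph{cluster} is the union of a class of stable leaves under the equivalence relation generated by nonseparation. Its \emph{vertices} are the ideal points of its leaves. A regular leaf is a cluster by itself, and $D^s$ is the set of pairs of vertices of a common cluster that is not a regular leaf. The next lemma concerns the plane alone, and we include a proof for completeness.

\begin{lem}\label{plane}
Let $Q$ be a cluster.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q$ has finitely many leaves. Hence $D^s$ consists of finitely many $G$-orbits.
\item Each component $H$ of $\Orb\setminus Q$ is an increasing union of half-planes bounded by regular leaves. Their open ideal arcs exhaust an arc $A_H$, and the arcs $A_H$ are the components of the complement of the vertices. If regular leaves in $H$ pass through points converging to a point of $Q$, their endpoint pairs converge to $\partial A_H$.
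\item A pair that crosses no regular stable leaf belongs to $R^s\cup D^s$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $Q$ contains a branching leaf $l$, with stabilizer $Z$. By \ref{Obranch} the stabilizers of the leaves of $Q$ are commensurable, so any $h\in G$ with $hl\subseteq Q$ commensurates $Z$. As $M$ is hyperbolic, the commensurator of $Z$ is cyclic. Thus $Q$ contains finitely many translates of $l$, and there are only finitely many orbits of branching leaves.

(b) Let regular leaves $l_n\subset H$ pass through points converging to $x\in Q$. After passing to a subsequence, they cross an unstable arc ending at $x$ in monotone order. Let $H_n$ be the side of $l_n$ away from $x$. The $H_n$ increase and miss $Q$. A frontier point of $\bigcup H_n$ is a limit of points of the $l_n$, so it lies in $Q$. Hence $\bigcup H_n=H$.

The ideal arcs of the $H_n$ increase to an open arc $A_H$ containing no vertex. Every regular leaf in $H$ lies in some $H_n$, so $A_H$ does not depend on the sequence. The finitely many arcs $A_H$ are disjoint, and their closures cover $\partial\Orb$ because ends of regular leaves are dense. A common endpoint of two of them is a limit of points of two different components of $\Orb\setminus Q$, so it is a vertex.

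(c) Let $\{c,d\}$ be such a pair. Each regular stable leaf has both ends in one of the two closed arcs bounded by $c$ and $d$; call it left or right accordingly. Both kinds occur by \ref{Odense}. Since $\Orb$ is connected, some point $x$ is a limit of both left and right leaves. We claim that $c$ and $d$ are vertices of the cluster through $x$. If $c$ is not, then by (b) a regular leaf $l$ separates $c$ from $x$. As $\{c,d\}$ does not cross $l$, all regular leaves on the side of $l$ containing $x$ are of one kind, a contradiction. The same argument applies to $d$.
\end{proof}

\subsection{Almost Transverse Foliations and Shadows}\label{sec:shadows}

Let $\F$ be positively transverse to a dynamic blow-up $\varphi$ of a pseudo-Anosov flow $\psi$. The orbit space of $\varphi$ maps to that of $\psi$ by collapsing compact trees to singular points. This map is a homeomorphism elsewhere, respects leaves, and identifies the ideal circles. We use it to transfer the notions of Section~\ref{sec:orbit}, and we write $\Orb$ for the orbit space of $\varphi$ whenever shadows are involved. Let $\pi\colon\widetilde M\to\Orb$ be the projection. The \emph{shadow} of $\lambda\in L$ is the connected open set $\Omega_\lambda=\pi(\lambda)$.

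\begin{enumerate}[label=(S\arabic*)]
\item\label{Sside} The frontier of $\Omega_\lambda$ is a disjoint union of stable and unstable slices. Points of $\lambda$ escape forwards along the flow as their projections approach a stable one, and backwards as they approach an unstable one \cite[Proposition 4.1]{Fen09}.

Each frontier slice $f$ cuts off a closed half-plane $P_f$, with open ideal arc $I_f$, and these half-planes make up $\Orb\setminus\Omega_\lambda$. The set $\pi^{-1}(P_f)$ is connected and misses $\lambda$. It therefore lies below $\lambda$ if $f$ is stable, and above $\lambda$ if $f$ is unstable.
\item\label{Score} The circle $\partial\Orb$ is a universal circle for $\F$, with maps $\phi_\lambda$ that by construction collapse each $I_f$. Thus $\core(\phi_\lambda)\subseteq\overline{\Omega_\lambda}$ \cite[Theorem 1.1 and \S3]{LMT}.
\item\label{Sskew} If this universal circle is minimal, then $\psi$ is not skew Anosov.

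Indeed, a foliation transverse to a skew flow is $\R$-covered \cite[Theorem C]{Fen05}. Minimality would then force every orbit to meet every leaf $\lambda$ \cite[Proposition 7.2]{LMT}. But an element $g$ fixing a lozenge translates its two corner orbits in opposite directions, so $g\lambda$ would lie both above and below $\lambda$.
\end{enumerate}

\section{Main Results}\label{sec:main}

\subsection{Dynamics on $\partial\Orb$}

Let $\psi$ be as in Section~\ref{sec:orbit}. One crossing nearly determines an invariant lamination.

\begin{lem}\label{zoom}
Let $\Lambda$ be a $G$-invariant lamination of $\partial\Orb$. If a leaf of $\Lambda$ crosses $u(o)$ for some non-corner point $o$, then $R^s\subseteq\Lambda\subseteq R^s\cup D^s$.
\end{lem}

\begin{proof}
Let $\{c,d\}$ be that leaf, and let $g$ be as in \ref{Onc}. The points $c$ and $d$ lie in the two different attracting basins of $g$, so $g^n\{c,d\}\to\End(s(o))$. Hence $\Lambda$ contains the endpoint pairs of all translates of $s(o)$. These translates are dense, so Lemma~\ref{plane}(b) gives $R^s\subseteq\Lambda$. No leaf of $\Lambda$ can now cross a regular stable leaf, and Lemma~\ref{plane}(c) gives the other inclusion.
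\end{proof}

\subsection{Shadows and Cores}

For the rest of this section, $\F$ is as in Section~\ref{sec:shadows} and the universal circle $\partial\Orb$ is minimal. By \ref{Sskew}, the facts of Section~\ref{sec:orbit} apply.

Orbits cross $\lambda$ only upwards, so $U_\lambda$ is invariant under the forward flow. Put $V_\lambda=\pi(U_\lambda)$. This set contains $\Omega_\lambda$, and $K_\lambda\subseteq\overline{V_\lambda}$ by \ref{Score}. By \ref{Sside}, $V_\lambda$ misses $P_f$ when $f$ is stable. Hence
\begin{equation}\label{miss}
K_\lambda\cap I_f=\emptyset\quad\text{for every stable frontier slice $f$ of $\Omega_\lambda$.}
\end{equation}
The next lemma supplies points that do lie in $K_\lambda$.

\begin{lem}\label{key}
If $o\in V_\lambda$ is a non-corner point, then both ends of $s(o)$ lie in $K_\lambda$.
\end{lem}

\begin{proof}
By minimality, some $\phi_\mu$ takes different values at the two ends of $u(o)$. Then $\core(\phi_\mu)$ contains points $c$ and $d$ strictly on opposite sides of $u(o)$. The connected set $\Omega_\mu$ accumulates on both, so there is a point $x\in\mu$ with $\pi(x)\in u(o)$.

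Choose $p\in U_\lambda$ with $\pi(p)=o$, and let $g$ be as in \ref{Onc}. The orbits of $x$ and $p$ lie in one regular unstable leaf, so they are backward asymptotic. The points $g^{-n}p$ run backwards along the orbit of $p$. Hence there are points $x_n$ on the backward orbit of $x$ whose distance to $g^{-n}p$ tends to zero, that is, $g^nx_n\to p$.

For large $n$, the point $g^nx_n$ lies in the open set $U_\lambda$. So does $g^nx$, which is later on the same orbit. Thus $g^n\mu\in L^+(\lambda)$, and $g^nc,\,g^nd\in K_\lambda$. By \ref{Onc}, these two sequences converge to the two ends of $s(o)$.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f$ be a stable frontier slice of $\Omega_\lambda$. Take a product box around a point of $f$ away from singular points and blown-up trees, and choose a non-corner point $o\in\Omega_\lambda$ in this box. The leaf $u(o)$ crosses $f$, so by \ref{Oends} it has an end $b\in I_f$.

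By \eqref{miss}, $b$ lies in a component $J$ of $\partial\Orb\setminus K_\lambda$. By Lemma~\ref{key}, $J$ contains neither end of $s(o)$, so the other end of $u(o)$ lies outside $\overline J$. Thus the leaf $\partial J$ of $\Lambda^+_u$ crosses $u(o)$, and Lemma~\ref{zoom} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cases}]
Part (3) follows from $R^s\subseteq\Lambda^+_u$ and \ref{Obranch}.

For (2), an unbranched side of a face $f$ is a component of the complement of its cluster. So $\End(f)\in\overline{R^s}\subseteq\Lambda^+_u$ by Lemma~\ref{plane}(b). Since $\Lambda^+_u$ is closed, it contains $\overline{\partial\Orb^s}$.

If the leaf space is not Hausdorff, some component $H$ of the complement of a cluster has at least two frontier faces. The pair $\partial A_H$ lies in $\overline{R^s}$, but no face has these ends. Indeed, a face outside $H$ lies in the closed half-plane cut off by a single frontier face of $H$, so it spans a proper subarc of $\partial\Orb\setminus A_H$. A face inside $H$ with these ends would share them with the uncountably many regular leaves that separate it from the cluster, contrary to \ref{Oends}.

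For (1), every cluster is a single leaf, and $\partial\Orb^s\subseteq\Lambda^+_u$ by (2). By Theorem~\ref{main}, any other leaf of $\Lambda^+_u$ is a diagonal of the ideal polygon of a singular leaf. Such a diagonal is isolated in $\Lambda^+_u$, since every other nearby pair crosses a side of the polygon. It therefore belongs to some $\Lambda^+(\lambda)$. It remains to show that the components of $\partial\Orb\setminus K_\lambda$ are exactly the arcs $I_f$ with $f$ a stable frontier slice of $\Omega_\lambda$.

Given such an $f$, take a point far out on either of its rays, and approximate it by non-corner points $o_n\in\Omega_\lambda$. By Lemma~\ref{plane}(b), ends of the leaves $s(o_n)$ accumulate on the end of that ray. By Lemma~\ref{key}, both ends of $f$ lie in $K_\lambda$, so $I_f$ is a component by \eqref{miss}.

Conversely, by \ref{Odense} any component $J$ contains an end of $s(o)$ for some non-corner point $o$. Lemma~\ref{key} gives $o\notin V_\lambda$, so by \ref{Sside} we have $o\in P_f$ for a stable frontier slice $f$. Then $s(o)\subseteq P_f$, so $J$ meets $I_f$ and hence equals it.
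\end{proof}

\section{Finiteness of the Possible Laminations}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{finite}]
We work in the orbit space of $\psi$. We claim that every pair $\{c,d\}$ crosses $s(o)$ or $u(o)$ for some non-corner point $o$.

Suppose not. Then each leaf through a non-corner point has both ends in exactly one of the two closed arcs bounded by $c$ and $d$, and leaves that cross select the same arc. If non-corner points $o$ and $o'$ lie in one product box, then $s(o)$ and $s(o')$ both cross $u(o)$. So the selected arc is constant on each box. The boxes cover the connected set of nonsingular points, and non-corner points are dense, so all these leaves select the same arc. This contradicts \ref{Odense} and proves the claim.

By Lemma~\ref{zoom} and its unstable counterpart, every nonempty invariant lamination $\Lambda$ therefore satisfies
\[R^s\subseteq\Lambda\subseteq R^s\cup D^s\qquad\text{or}\qquad R^u\subseteq\Lambda\subseteq R^u\cup D^u.\]
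Each of $D^s$ and $D^u$ consists of finitely many orbits, so there are finitely many such $\Lambda$.

For the second assertion, we may assume that some minimal orbit space universal circle has action conjugate to $\rho$. Its flow is not skew by \ref{Sskew}, so $\rho$ preserves only finitely many laminations. Every conjugacy carries $\Lambda^\pm_u$ to $\rho$-invariant laminations. Hence the set of all pairs of $\rho$-invariant laminations, with the empty lamination allowed, has the required property.
\end{proof}

\section{Sharpness and the Two Conventions}\label{sec:sharp}

Broudy constructs an example with $\overline{\partial\Orb^s}\subsetneq\Lambda^+_u$ \cite[Theorem 5.1]{Bro26}. So the upper bound in Theorem~\ref{main} cannot be replaced by $\overline{\partial\Orb^s}$.

\subsection*{Frontier slices}
Frontier slices are faces when $\F$ is transverse to $\psi$ itself \cite{Fen09}. They are also faces when only three-pronged orbits are blown up, since every slice of a three-pronged leaf is a face. For general blow-ups, the description of shadows in \cite[\S2]{LMT} allows other slices.

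The local picture is as follows. Blow up a four-pronged orbit along one annulus, so that its eight stable and unstable half-leaves are divided into groups of three and five. Suppose a leaf of $\F$ meets the annulus in a closed curve. At the end with five half-leaves, the two next to the annulus form a frontier slice joining opposite vertices of an ideal quadrilateral. When the leaf spaces are Hausdorff, Theorem~\ref{cases}(1) puts this diagonal in $\Lambda^+_u$ or $\Lambda^-_u$. We do not construct a closed example here. What we have proved is that the equality in the Hausdorff case holds exactly when no such non-face slice occurs.

\subsection*{Singular faces}
Regular leaves approach a face of a singular leaf from only one side. If that side contains a nonseparated leaf, they converge to a longer chain of faces. The approximation in \cite[Lemma 3.12]{Bro26} then does not reach the face, and neither does ours. This is why we count such a face as branching on both sides. It falls among the finitely many exceptional orbits of Theorem~\ref{cases}(3).

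\end{document}
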